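\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate,1]{label={(\roman*)}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\SR}{\mathrm{SR}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\lla}{\langle\!\langle}
\newcommand{\rra}{\rangle\!\rangle}

\title{Polynomial stability of abelian groups:\\ a short proof with the optimal degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Becker and Mosheiff proved that finitely generated abelian groups are polynomially stable in permutations, with a bound on the degree that is exponential in the rank. We give a short, self-contained proof of their theorem, which uses a Whitney decomposition into dyadic cubes in place of quasi-tiling and lattice reduction. The proof bounds the degree of an infinite group by its rank, and this matches their lower bound. In particular, two permutations that commute on all but a $\delta$-fraction of the points are within $O(\sqrt{\delta}\log(1/\delta))$ of a commuting pair.
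\end{abstract}

\section{Introduction}

Suppose that $d$ permutations of a finite set commute with each other at all but a $\delta$-fraction of the points. What fraction of their entries must be changed to make them commute everywhere? Arzhantseva and P\u{a}unescu \cite{AP} showed that this fraction tends to zero with $\delta$, uniformly in the size of the set. Becker and Mosheiff \cite{BM} showed that it is $O(\delta^{1/D})$ for some $D$ exponential in $d$, and proved a corresponding statement for every finitely generated abelian group. They also showed that $D$ cannot be smaller than $d$, and asked for the true value.

This paper gives a simpler proof of their upper bound. It treats all abelian groups and all of their finite presentations at once, and it works for every $D>d$. The whole argument is in Sections \ref{sec:graphs} and \ref{sec:main}. Apart from linear algebra, its only outside ingredient is Dickson's lemma.

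We first recall the definitions (Section \ref{sub:review}) and state the results (Section \ref{sub:quant}). We then turn to property testing (Section \ref{sub:testing}) and to earlier work (Section \ref{sub:previous}).

\subsection{Background on stability in permutations}\label{sub:review}

Let $S=\{s_1,\dots,s_m\}$ with $m\ge1$, and let $E$ be a finite subset of the free group $\FF_S$. An \emph{assignment} is a map $\Phi:S\to\Sym(n)$, which we extend to a homomorphism on $\FF_S$. It is a \emph{solution} if $\Phi(w)=1$ for all $w\in E$. Thus solutions are the actions of $\Gamma=\FF_S/\lla E\rra$ on $\{1,\dots,n\}$. For two permutations in $\Sym(n)$, let $d_n$ denote the fraction of points at which they differ.

\begin{defn}[\cite{BM}]
The \emph{local defect} and the \emph{global defect} of $\Phi$ are
\[
L_E(\Phi)=\sum_{w\in E}d_n(\Phi(w),1),\qquad
G_E(\Phi)=\min_{\Psi}\sum_{s\in S}d_n(\Phi(s),\Psi(s)),
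\]
where $\Psi:S\to\Sym(n)$ ranges over the solutions. The \emph{stability rate} $\SR_E(\delta)$ is the supremum of $G_E(\Phi)$ over all $n$ and all $\Phi$ with $L_E(\Phi)\le\delta$.
\end{defn}

The group $\Gamma$ is \emph{stable} if $\SR_E(\delta)\to0$ as $\delta\to0$.

\subsection{Quantitative stability}\label{sub:quant}

The \emph{degree of polynomial stability} of $\Gamma$ is the infimum of the numbers $\alpha\ge1$ for which $\SR_E(\delta)=O(\delta^{1/\alpha})$. If it is finite, $\Gamma$ is \emph{polynomially stable}. The degree is the same for all finite presentations \cite{BM}, although our proof does not use this fact. The \emph{rank} of an abelian group always means its torsion-free rank.

\begin{thm}\label{thm:main}
Let $\Gamma=\FF_S/\lla E\rra$ be abelian of rank $d$. For $0<\delta\le\frac12$,
\[
\SR_E(\delta)\le
\begin{cases}
O\bigl(\delta^{1/d}\log(1/\delta)\bigr)&\text{if }d\ge2,\\
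O\bigl(\delta\log^2(1/\delta)\bigr)&\text{if }d\le1,
\end{cases}
\]
with an implied constant that depends only on $S$ and $E$. In particular, every finitely generated abelian group is polynomially stable, with degree at most $\max\{d,1\}$.
\end{thm}

The last sentence contains the main theorem of \cite{BM}. The bound on the degree proved there is $O(2^d d\max\{d\log d,\log\beta,1\})$ for $d\ge1$, where $\beta$ depends on the torsion of $\Gamma$. As in \cite{BM}, the nearby solution is produced by an explicit algorithm, and its orbits have size $O(1/\delta)$. Together with the lower bound of \cite{BM}, Theorem \ref{thm:main} determines the degree (Section \ref{sec:degree}).

\begin{cor}\label{cor:degree}
A finitely generated abelian group of rank $d\ge1$ has degree of polynomial stability exactly $d$.
\end{cor}

\subsection{A consequence for property testing}\label{sub:testing}

The canonical tester of \cite{BM} (see also \cite{BLM}) checks a random relator at a random point. It rejects $\Phi$ with probability $L_E(\Phi)/|E|$. Let $d\ge2$ and $0<\epsilon\le\frac12$. By Theorem \ref{thm:main}, $O(\epsilon^{-d}\log^d(1/\epsilon))$ independent checks suffice to reject, with probability at least $\frac12$, any assignment with $G_E(\Phi)\ge\epsilon$.

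\subsection{Previous work}\label{sub:previous}

Stability in permutations was introduced by Glebsky and Rivera \cite{GR}, who proved it for finite groups. Abelian groups were treated in \cite{AP}, and stable amenable groups were characterized in \cite{BLT}. Recent quantitative results include Bradford's groups with arbitrarily poor stability \cite{Br}, and the polynomial Hilbert--Schmidt stability of the lamplighter group, due to Dogon and Vidick \cite{DV}.

The closest work is \cite{BM}, which contains the only earlier proof of polynomial stability of abelian groups known to us. We take four local ideas from it, and prove afresh what we need of each:
\begin{itemize}
\item words can be sorted near a point that is far from all violated relations \cite[\S4.6]{BM};
\item a lattice vector can be reached by short steps that stay near a straight line \cite[\S4.6]{BM};
\item the rank of the set of short stabilizing vectors is the same at two consecutive scales, by the pigeonhole principle \cite[\S4.5]{BM};
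\item coordinates of maximal determinant give tiles that can be closed up cheaply \cite[\S4.4]{BM}.
\end{itemize}
The global argument is different. In \cite{BM}, tiles are packed in rounds in the manner of Ornstein and Weiss \cite{OW}, and the interference between the rounds has to be controlled. We use instead the classical Vitali selection and Whitney decomposition (see \cite[Chapters I and VI]{St}), which Lemma \ref{lem:compare} makes available here. Korkin--Zolotarev bases, the calculus of bounded addition and the intermediate action of \cite[\S4.5]{BM} are then unnecessary. Cutting orbits into rectangular regions by means of local coordinates is also a standard technique in Borel dynamics \cite{GJ,SS}.

\section{Almost-actions and their graphs}\label{sec:graphs}

In this section and the next, we fix $S$, $E$, $\Gamma$, $d$ and $\delta$ as in Theorem \ref{thm:main}, and an assignment $\Phi$ with $L_E(\Phi)\le\delta$. Implied constants depend only on $S$ and $E$. Put
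\[
D=\max\{d,1\},\qquad R=\delta^{-1/D}.
\]
Words in $S^{\pm1}$, not necessarily reduced, act on $X=\{1,\dots,n\}$ through $\Phi$. Distances and closed balls $B(x,r)$ refer to the graph on $X$ that joins $x$ to $sx$ for each $s\in S$. Infinite distances are allowed.

\begin{lem}\label{lem:Z}
There is a set $Z\subseteq X$ with the following properties.
\begin{enumerate}
\item If two words of length at most $\dist(x,Z)$ are equal in $\Gamma$, then they send $x$ to the same point.
\item For $r\ge1$, there are $O(r^D\delta n)$ points within distance $r$ of $Z$.
\end{enumerate}
\end{lem}

\begin{proof}
The \emph{content} of a word is the vector in $\NN^{2m}$ that counts its letters. It determines the image of the word in $\Gamma$. Order contents by their sum, and break ties lexicographically. This is a well-ordering, invariant under translation. For each $g\in\Gamma$, fix a word $\bar g$ of least content that represents $g$, and call all other contents representing $g$ \emph{redundant}. Dickson's lemma \cite{Di} states that every subset of $\NN^{2m}$ has finitely many minimal elements in the entrywise order. So there is a constant $c\ge2$ such that every redundant content dominates, entrywise, a redundant content of sum at most $c$.

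Let $Z$ be the set of points at which some two words of length at most $c$, equal in $\Gamma$, disagree. There are $O(1)$ such pairs of words, and the quotient of each pair is a product of $O(1)$ conjugates of elements of $E^{\pm1}$. Hence $|Z|=O(\delta n)$.

(i) A \emph{move} replaces a nonempty subword of length at most $c$ by a word that is equal to it in $\Gamma$ and is no longer. Moves can permute the letters of a word, and therefore they can lower any redundant content. So every word $w$ representing $g$ can be turned into $\bar g$ by moves. If $w$ has length at most $\dist(x,Z)$, then no move changes $wx$. Indeed, the replaced subword acts on a point at distance less than $\dist(x,Z)$ from $x$, and this point is not in $Z$.

(ii) If $\dist(x,Z)\le r$, apply (i) to a shortest path from $x$ to $Z$. This gives $x\in\bar g^{-1}Z$ for some $g$ in the ball of radius $r$ in $\Gamma$. That ball has $O(r^D)$ elements.
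\end{proof}

Let $\rho(x)=\min\{R,\dist(x,Z)\}$. Write $|\cdot|$ for the $\ell^1$-norm on $\RR^m$, and for $v\in\ZZ^m$ put $v\cdot x=s_1^{v_1}\cdots s_m^{v_m}x$. By Lemma \ref{lem:Z}(i), we have $B(x,r)=\{v\cdot x: |v|\le r\}$ for $r\le\rho(x)$. Moreover, whenever $|u|+|v|\le\rho(x)$,
\begin{equation}\label{eq:local}
u\cdot(v\cdot x)=(u+v)\cdot x,\qquad\text{and}\qquad u\cdot x=v\cdot x\iff(u-v)\cdot x=x.
\end{equation}
In particular, if two such vectors fix $x$, then so do their sum and their difference.

The cost of repairing $\Phi$ will be measured against
\[
\sigma=\sum_{x\in X}\frac1{1+\rho(x)}.
\]
The points with $\rho(x)=R$ contribute at most $n/R$. Group the others according to the power of two $r\le2R$ with $r\le1+\rho(x)<2r$. By Lemma \ref{lem:Z}(ii), each group contributes $O(r^{D-1}\delta n)$. Since $\delta=R^{-D}$, summing over $r$ gives
\begin{equation}\label{eq:sigma}
\sigma=O(n/R)\ \text{ if }d\ge2,\qquad \sigma=O(n\log(2R)/R)\ \text{ if }d\le1.
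\end{equation}

\section{Abelian groups have a polynomial stability rate}\label{sec:main}

\subsection{Plan of the proof}

Around a point $x$, at a scale comparable to $\rho(x)$, the graph looks like a quotient $\ZZ^m/H$. Tool A finds $H$. Tool B projects along $H$ to obtain Euclidean coordinates around $x$. It shows that a cube of side $r$ in these coordinates becomes a $\Gamma$-set after changes at an $O(1/r)$-fraction of its points.

We then cover most of $X$ by large cubes, called windows, taking the largest scales first. Each window is filled with the maximal dyadic cubes that avoid the earlier windows. Small cubes occur only near the boundaries of windows, and these boundaries have total size $O(\sigma)$. As a result, each of the $O(\log(2R))$ side lengths costs $O(\sigma)$ changes.

We fix some constants. Let $M\ge18m^2$ be a power of two. Let $K$ be the kernel of the map $\ZZ^m\to\Gamma$ given by $e_i\mapsto s_i$, and choose $c_K\ge1$ so that $K$ is generated by vectors of norm at most $c_K$. A point $x$ is \emph{regular} if $\rho(x)\ge2c_KM^{m+2}$.

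\subsection{Tool A: The method of fractional parts}

\begin{prop}\label{prop:A}
For every regular point $x$, there are a power of two $t\ge1$, with $M^2t\le\rho(x)\le O(t)$, and a subgroup $K\le H\le\ZZ^m$, such that:
\begin{enumerate}
\item A vector $v\in\ZZ^m$ with $|v|\le Mt$ fixes $x$ if and only if $v\in H$.
\item The real span $V$ of $H$ has a basis of vectors $h_j\in H$ with $|h_j|\le t$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $t_0$ be the largest power of two with $M^{m+2}t_0\le\rho(x)$, so that $t_0\ge c_K$. For $0\le i\le m+1$, take the real span of the vectors of norm at most $M^it_0$ that fix $x$. These $m+2$ subspaces of $\RR^m$ are nested, so two consecutive ones coincide. We obtain $t=M^it_0$ with $i\le m$, and a subspace $V$ that contains every vector of norm at most $Mt$ fixing $x$. It has a basis $(h_j)$ of vectors of norm at most $t$ fixing $x$. For $v=\sum a_jh_j\in V$, write
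\[
\lfloor v\rfloor=\sum\lfloor a_j\rfloor h_j,\qquad\{v\}=v-\lfloor v\rfloor.
\]
Then $|\{v\}|\le t\dim V\le mt$. Define
\[
H=\bigl\{v\in V\cap\ZZ^m:\{v\}\cdot x=x\bigr\}.
\]

Let $v\in V\cap\ZZ^m$ with $|v|\le Mt$. Go from $0$ to $v$ along the straight segment, in steps so small that each coefficient $a_j$ changes by less than $1$. The integer parts of the points visited have norm at most $(M+m)t$. Consecutive ones differ by a vector $\sum\epsilon_jh_j$ with $\epsilon_j\in\{0,\pm1\}$, which fixes $x$ and has norm at most $mt$. By (\ref{eq:local}) and induction, $\lfloor v\rfloor$ fixes $x$. Hence $v\cdot x=\{v\}\cdot x$, and (i) follows.

To see that $H$ is a group, note that $0\in H$ and let $u,v\in H$. The vector $w=\{u\}-\{v\}$ fixes $x$ and has norm at most $2mt$, so $w\in H$ by (i). Since $\{u-v\}=\{w\}$, also $u-v\in H$. Finally, the vectors $h_j$ and the generators of $K$ fix $x$ and have norm at most $t$. So they lie in $H$, which gives (ii) and $K\le H$.
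\end{proof}

\subsection{Tool B: Closing up a cube}

Keep the notation of Proposition \ref{prop:A} and its proof, and let $k=m-\dim V$. Choose $k$ standard basis vectors $(e_i)_{i\in I}$ whose images in $\RR^m/V$ span a parallelepiped of maximal volume. These images form a basis. Let $\pi:\RR^m\to\RR^k$ give the coordinates in this basis, so that $\ker\pi=V$. Write $\|\cdot\|$ for the maximum norm on $\RR^k$. By Cramer's rule and maximality, $\|\pi(e_j)\|\le1$ for every $j$. Thus every $v\in\RR^m$ satisfies
\begin{equation}\label{eq:pi}
\|\pi(v)\|\le|v|,\qquad\text{and}\qquad v=p+w\ \text{ with }\ |p|\le k\|\pi(v)\|,\ w\in V,
\end{equation}
where we take $p=\sum_{i\in I}\pi(v)_ie_i$.

By (\ref{eq:local}) and Proposition \ref{prop:A}(i),
\begin{equation}\label{eq:chart}
u\cdot x=v\cdot x\iff u-v\in H\qquad\text{whenever }|u|,|v|\le9m^2t.
\end{equation}
We may therefore define a \emph{chart}
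\[
\xi:B(x,9m^2t)\to\RR^k,\qquad\xi(v\cdot x)=\pi(v)\quad(|v|\le9m^2t).
\]
A \emph{cube of side $r$} is a set $Q=a+[0,r)^k$, with $a\in\ZZ^k$ and $r$ a positive integer. We write $T(Q)=\xi^{-1}(Q)$. When $k=0$, a cube is the single point of $\RR^0$ labelled by a side length, and all that follows applies unchanged.

\begin{prop}\label{prop:B}
There is a positive integer $\kappa$, depending on $x$, such that the following holds for every cube $Q\subseteq[-b,b]^k$ of side $r$, where $t\le b\le4mt$.
\begin{enumerate}
\item $T(Q)\subseteq B(x,mb)$.
\item $|T(Q)|=\kappa r^k$.
\item There is an action of $\Gamma$ on $T(Q)$ that agrees with $\Phi$ on all generators, except at a set of at most $2m|T(Q)|/r$ points.
\end{enumerate}
\end{prop}

\begin{proof}
The map $\pi$ descends to $A=\ZZ^m/H$. Let $P$ be the preimage of $Q$ in $A$. Given $v+H\in P$, write $v=p+w$ as in (\ref{eq:pi}). Then $v-\lfloor w\rfloor=p+\{w\}$ represents the same coset, and its norm is at most $kb+(m-k)t\le mb$. By (\ref{eq:chart}), applying these short representatives to $x$ gives a bijection from $P$ onto $T(Q)$. This proves (i), and shows that $P$ is finite.

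Let $\Lambda_r\le A$ be generated by the images of $re_i$ for $i\in I$. Since $\pi$ maps $\Lambda_r$ isomorphically onto $r\ZZ^k$, the set $P$ meets each coset of $\Lambda_r$ exactly once. So $|P|=[A:\Lambda_r]=[A:\Lambda_1]\,r^k$, which is (ii).

The group $A/\Lambda_r$ is a quotient of $\Gamma$. Transfer the translation action on it to $T(Q)$ through the bijections $A/\Lambda_r\leftrightarrow P\leftrightarrow T(Q)$. The new action of $s_j$ at $z$ agrees with the old one whenever $\xi(z)+\pi(e_j)\in Q$. If $r>2$, this holds for all $j$ as soon as $\xi(z)$ lies in the concentric cube of side $r-2$. By (ii), this excludes $\kappa(r^k-(r-2)^k)\le2k\kappa r^{k-1}$ points. If $r\le2$, the bound in (iii) is trivial.
\end{proof}

\subsection{The tiling algorithm and the proof of the main theorem}

Apply both tools at every regular point $x$, and mark the resulting objects with the subscript $x$. For an integer $0\le\ell\le t_x$, define
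\[
W_x(\ell)=T_x\bigl([-3mt_x-m\ell,\ 3mt_x+m\ell)^{k_x}\bigr).
\]
The \emph{window} of $x$ is $W_x=W_x(0)$, and its \emph{core} is $C_x=T_x([0,t_x)^{k_x})$. By Proposition \ref{prop:B}(i), $W_x\subseteq B(x,3m^2t_x)$ and $C_x\subseteq B(x,mt_x)$. By Proposition \ref{prop:B}(ii),
\begin{equation}\label{eq:shell}
|W_x|=O(|C_x|),\qquad|W_x(\ell)\setminus W_x|=O\bigl(\ell\,|C_x|/t_x\bigr).
\end{equation}
The \emph{dyadic cubes of $x$} are the cubes in $[-3mt_x,3mt_x)^{k_x}$ whose side $r\le t_x$ is a power of two and whose corner lies in $r\ZZ^{k_x}$. When $r<t_x$, such a cube lies in a unique dyadic cube of side $2r$, its \emph{parent}.

The algorithm has three steps.
\begin{enumerate}[label=\arabic*.]
\item Go through the regular points in order of nonincreasing $t_x$. Declare $x$ a \emph{center} unless it lies in the window of an earlier center. The windows of the centers then cover all regular points.
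\item For each center $x$, call a dyadic cube $Q$ of $x$ \emph{free} if $T_x(Q)$ meets no window of an earlier center. If $Q$ is free, and either has side $t_x$ or has a parent that is not free, declare $T_x(Q)$ a \emph{tile}. The tiles are pairwise disjoint, and $T_x(Q)$ is contained in a tile whenever $Q$ is free.
\item Let $\Gamma$ act on each tile as in Proposition \ref{prop:B}(iii), and trivially on the rest of $X$. This defines a solution $\Psi$.
\end{enumerate}

Two lemmas are needed to estimate the distance from $\Phi$ to $\Psi$.

\begin{lem}\label{lem:vitali}
The sum of $|C_x|/t_x$ over all centers $x$ is $O(\sigma)$.
\end{lem}

\begin{proof}
Let the center $y$ precede the center $x$, so that $t_x\le t_y$. If their cores met, then $\dist(x,y)\le2mt_y$. This would give $\|\xi_y(x)\|\le2mt_y$ and hence $x\in W_y$, contrary to Step 1. So the cores are disjoint. Every $z\in C_x$ satisfies $1+\rho(z)\le1+\rho(x)+mt_x=O(t_x)$, and the lemma follows from the definition of $\sigma$.
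\end{proof}

The next lemma is the key point. A cube that is small in its own chart is also small in every earlier chart that it meets, even when the two charts have different dimensions.

\begin{lem}\label{lem:compare}
Let the center $y$ precede the center $x$, and let $Q$ be a dyadic cube of $x$ of side $\ell$. If $T_x(Q)$ meets $W_y$, then $T_x(Q)\subseteq W_y(\ell)$.
\end{lem}

\begin{proof}
The two windows meet and $t_x\le t_y$, so $x=u\cdot y$ with $|u|\le6m^2t_y$. For $|v|\le3m^2t_x$, the point $v\cdot x=(u+v)\cdot y$ therefore lies in the domain of $\xi_y$, and
\[
\xi_y(v\cdot x)=\xi_y(x)+\pi_y(v).
\]
Apply this to the basis vectors $h_j$ of $V_x$. They fix $x$, so $\pi_y$ vanishes on $V_x$.

Now take $z=v\cdot x\in T_x(Q)$ and $z'=v'\cdot x\in T_x(Q)\cap W_y$, with $|v|,|v'|\le3m^2t_x$. Then $\|\pi_x(v-v')\|\le\ell$. By (\ref{eq:pi}), $v-v'=p+w$ with $|p|\le m\ell$ and $w\in V_x$. Hence
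\[
\|\xi_y(z)-\xi_y(z')\|=\|\pi_y(p)\|\le m\ell,
\]
and so $z\in W_y(\ell)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $\ell\ge1$, let $\Delta_\ell$ be the union of the shells $W_y(\ell)\setminus W_y$ over all centers $y$ with $t_y\ge\ell$. By (\ref{eq:shell}) and Lemma \ref{lem:vitali},
\[
|\Delta_\ell|=O(\ell\sigma).
\]
Call a point \emph{changed} if $\Phi(s)$ and $\Psi(s)$ differ there for some $s\in S$. Each changed point belongs to one of the following four classes.

\emph{Points that are not regular.} For these $\rho=O(1)$, so there are $O(\sigma)$ of them.

\emph{Regular points in no tile.} Given such a point $z$, let $x$ be the first center with $z\in W_x$. The dyadic cube of side $1$ containing $\xi_x(z)$ is not free. By Lemma \ref{lem:compare}, $z\in W_y(1)$ for an earlier center $y$, while $z\notin W_y$. So $z\in\Delta_1$, and there are $O(\sigma)$ such points.

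\emph{Points in a tile $T_x(Q)$ of side $t_x$.} By Proposition \ref{prop:B}(iii), at most $\sum_x2m|W_x|/t_x$ of them are changed. This is $O(\sigma)$ by (\ref{eq:shell}) and Lemma \ref{lem:vitali}.

\emph{Points in a tile $T_x(Q)$ of side $r<t_x$.} The parent of $Q$ is not free. By Lemma \ref{lem:compare}, the tile lies in $W_y(2r)$ for an earlier center $y$. It avoids $W_y$ because $Q$ is free, so it lies in $\Delta_{2r}$. For a fixed $r$, these disjoint tiles therefore contain at most $2m|\Delta_{2r}|/r=O(\sigma)$ changed points. There are $O(\log(2R))$ values of $r$.

Altogether, $O(\sigma\log(2R))$ points are changed. Thus $G_E(\Phi)=O(\sigma\log(2R)/n)$, and the theorem follows from (\ref{eq:sigma}) and $R=\delta^{-1/D}$.
\end{proof}

Each tile lies in a ball $B(x,\rho(x))$, which has $O(R^D)$ points by Lemma \ref{lem:Z}(i). So the orbits of $\Psi$ have size $O(1/\delta)$, as stated in the introduction.

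\section{The degree of polynomial stability is the rank}\label{sec:degree}

\begin{proof}[Proof of Corollary \ref{cor:degree}]
Theorem \ref{thm:main} bounds the degree by $d$. For the reverse inequality we quote two results of Becker and Mosheiff, which were not used above. The degree of $\ZZ^d$ is at least $d$ \cite[Theorem 1.17]{BM}. Also, passing from a finitely presented group to its quotient by a normal subgroup that is finitely generated as a group does not increase the degree \cite[Proposition A.3]{BM}. It remains to note that $\ZZ^d$ is the quotient of $\Gamma$ by its finite torsion subgroup.
\end{proof}

\section{Discussion}

For $d\ge2$, the stability rate of $\ZZ^d$ is now known up to a factor of $\log(1/\delta)$. This factor is the number of side lengths in the dyadic decomposition, and we do not know whether it is necessary. For finite groups the logarithms in Theorem \ref{thm:main} can be removed, since the rate is linear \cite[Proposition A.4]{BM}.

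Becker and Mosheiff also ask about groups of polynomial growth, and about the degree in the flexible model, where points may be added. In the flexible model, Theorem \ref{thm:main} still gives the upper bound $d$, but the lower bound quoted in Section \ref{sec:degree} does not apply.

\end{document}
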